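\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\BDD}{\textsc{Bounded-Degree Deletion}}
\newcommand{\bdd}{bdd-$d$-set}
\newcommand{\ok}{\mathrm{ok}}
\newcommand{\keep}{\mathrm{keep}}
\newcommand{\rec}{\mathrm{rec}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\expand}{\textbf{expand}}
\newcommand{\findcore}{\textbf{find\_core}}
\newcommand{\encgen}{\textbf{encode\_general}}
\newcommand{\encfix}{\textbf{encode\_fixed}}

\title{An Almost Linear Kernel for Bounded-Degree Deletion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\BDD{} asks whether removing at most $k$ vertices from a graph can bring its maximum degree down to~$d$. Fellows, Guo, Moser, and Niedermeier extended the Nemhauser--Trotter theorem to this problem and announced a kernel with $O(d^3k)$ vertices. We give a randomized kernel with $(d+1)k$ vertices up to a polylogarithmic factor, for all $d$ at once. Neither the exponent of $d$ nor that of $k$ can be lowered under standard assumptions.

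For every fixed $d$ we reduce the number of vertices further, to $k\cdot 2^{O(\sqrt{\log\log k})}$. For $d\ge3$ this improves the bound $O(k^{1+\varepsilon})$ that replaced the linear one in the journal version of Fellows et al. A linear bound was stated again later, but we show that the lemma on which it rests is false. Our kernels have one-sided error and preserve~$d$. They re-encode the input instead of returning a subgraph, and they may increase~$k$.
\end{abstract}

\section{Introduction}

The model for many results on data reduction is the following theorem about \textsc{Vertex Cover}.

\medskip\noindent\textbf{NT-Theorem~\cite{NT75}.}
\emph{Given a graph $G$, a polynomial-time algorithm finds a vertex set $A$ and an induced subgraph $G'$ of $G-A$ with these properties.}
\begin{enumerate}[nosep]
\item \emph{Adding $A$ to any vertex cover of $G'$ gives a vertex cover of $G$.}
\item \emph{Some minimum vertex cover of $G$ arises in this way.}
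\item \emph{Every vertex cover of $G'$ contains at least half of its vertices.}
\end{enumerate}
\medskip

\noindent It gives a kernel with $2k$ vertices, where $k$ is the solution size. Fellows, Guo, Moser, and Niedermeier~\cite{FGMN09} carried this scheme over to \BDD{}, where at most $k$ vertices are to be deleted so that all remaining degrees are at most~$d$. \textsc{Vertex Cover} is the case $d=0$. Their main theorem states the three properties with a size bound of $(d^3+4d^2+6d+4)k$ vertices.

The later history of this bound needs some care. The journal version~\cite{FGMN11} keeps it only for $d\le1$. For each fixed $d\ge2$ and $\varepsilon>0$ it proves $O(k^{1+\varepsilon})$ instead. Xiao~\cite{Xiao17} then stated the bound $(d^3+4d^2+5d+3)k$ for all~$d$. His argument has a gap, and Proposition~\ref{prop:gap} below refutes its size lemma for every $d\ge2$. For $d=1$ a kernel with $4k$ vertices is known~\cite{KL16}. For $d=2$, Chen et al.~\cite{CFF10} state a kernel with $37k$ vertices; we have not re-examined that proof and claim no improvement over that statement. For fixed $d\ge3$, the best published bound that we know to stand is $O(k^{1+\varepsilon})$.

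\paragraph{Motivation.}
Solving \BDD{} in the complement graph finds a largest $(d+1)$-plex, a relaxed clique used in the analysis of biological and social networks~\cite{FGMN09}. There $d$ measures how many missing edges each vertex tolerates. It is chosen by the user, so both $d$ and $k$ matter in a size bound. The bound one would like is $O((d+1)k)$, which is what counting gives for $(d+1)$-regular graphs. All the general bounds stated above are at least cubic in $d$ or polynomially superlinear in~$k$.

\paragraph{Our results.}
We come within a polylogarithmic factor of $(d+1)k$, and much closer when $d$ is fixed. Call a vertex set a \emph{\bdd} if its removal leaves maximum degree at most~$d$.

\begin{theorem}[Kernel Theorem]\label{thm:main}
Given a graph $G$ and integers $d\ge0$ and $k\ge1$, a randomized polynomial-time algorithm computes a graph $G'$ and an integer $0\le k'\le|V(G')|$ with these properties.
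\begin{enumerate}[nosep]
\item From any \bdd{} of $G'$ of size at most $k'$, a \bdd{} of $G$ of size at most $k$ can be computed in polynomial time.
\item If $G$ has a \bdd{} of size at most $k$, then with probability at least $1-1/(k+d+2)$ the graph $G'$ has one of size at most $k'$.
\item $|V(G')|\le (d+1)\,k\cdot\big(\log(k+d+2)\big)^{O(1)}$.
\end{enumerate}
The constants here, including the exponent of the running time, do not depend on~$d$. For fixed $d$, the bound in Property~3 can be replaced by
\[
k\cdot2^{O(\sqrt{\log\log k})}\quad\text{if } d\ge3,
\qquad\qquad O(k\log\log k)\quad\text{if } d=2.
\]
\end{theorem}

Property~3 lowers the dependence on $d$ from cubic to essentially linear. It is smaller than even the bounds stated in~\cite{FGMN09,Xiao17} as soon as $d$ exceeds a fixed power of $\log k$. For fixed $d$, the overhead $k^{\varepsilon}$ of~\cite{FGMN11} drops below every positive power of $\log k$.

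These gains have a price. The algorithm is randomized, $G'$ is not a subgraph of $G$, and $k'$ may exceed $k$. Thus we improve the size bound of the local optimization theorem but give up its induced-subgraph form. We also do not reach a strictly linear bound. The two exponents, however, are the right ones.

\begin{theorem}\label{thm:lower}
Let $\varepsilon>0$. Consider polynomial-time algorithms that either answer an instance correctly or output $G'$ and $0\le k'\le|V(G')|$ with Properties~1 and~2.
\begin{enumerate}[nosep,label=(\alph*)]
\item For no fixed $d$ can such an algorithm guarantee $O(k^{1-\varepsilon})$ vertices, unless $\mathrm{NP}=\mathrm{RP}$.
\item For no computable $f$ can it guarantee $f(k)(d+1)^{1-\varepsilon}$ vertices, unless $\mathrm{FPT}=\mathrm{W}[2]$.
\end{enumerate}
\end{theorem}

The closest work in method is that of Sheng and Xiao~\cite{SX26}. They hash a solution into a small table, verify it by a Boolean formula, and obtain a randomized kernel with $O(k\log^3k)$ elements for \textsc{Hitting Set} with sets of constant size. We adopt this plan, which has also been used for edge modification problems~\cite{Meta26}. Their theorem does not give ours, since its output is a set system with many wide constraints. In a graph, only constraints on two variables come without additional vertices.

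Two things are therefore needed here. The first is an encoding in which almost all constraints have two variables and the rest number about $dk$. The second, for fixed $d$, is a deterministic procedure that confines almost all of an optimal solution to a small core, so that hashing is needed only for a tiny remainder. The split into witness and residual, and the idea of growing a set of excluded vertices in rounds, come from~\cite{FGMN09}. Our lists use superimposed codes~\cite{KS64} in their Chinese remainder form~\cite{EGH07}.

\section{Preliminaries}

We study the following problem.
\begin{quote}
\BDD{}\\
\textbf{Input:} A graph $G=(V,E)$ and integers $d,k\ge0$.\\
\textbf{Question:} Is there a \bdd{} of $G$ with at most $k$ vertices?
\end{quote}
The size of a minimum \bdd{} is $\opt(G)$. Vertices outside a given solution are \emph{kept}. For $A,B\subseteq V$, let $N_B(A)$ be the set of vertices of $B$ that have a neighbor in $A$, and let $N_B[A]=A\cup N_B(A)$. An \emph{$s$-star} is a copy of $K_{1,s}$. Logarithms are binary. For the input values of $k$ and $d$ we fix
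\[
\nu=k+d+2\ge3,\qquad \lambda=\lceil 8\log\nu\rceil ,
\]
so that $2^\lambda\ge\nu^8$ and $\lambda!\ge\nu^8/2$. We sample uniformly from integer intervals. Rounding their lengths up to powers of two would change none of our bounds by more than a constant factor.

We use a standard form of the expansion argument behind crown reductions (compare~\cite{Tho10}).

\begin{lemma}\label{lem:expand}
For disjoint $A,B\subseteq V$ and an integer $q\ge1$, one can compute in polynomial time a set $A'=\expand(A,B,q)\subseteq A$ such that $|N_B(A')|\le q|A'|$, and $|N_B(U)\setminus N_B(A')|\ge q|U|$ for all $U\subseteq A\setminus A'$.
\end{lemma}
\begin{proof}
Let $A'$ minimize $|N_B(A')|-q|A'|$. This is a minimum cut problem, with capacity $q$ from the source to each vertex of $A$, infinite capacity along the edges from $A$ to $B$, and capacity $1$ from each vertex of $B$ to the sink. Comparing $A'$ with $\emptyset$ and with $A'\cup U$ gives the two claims.
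\end{proof}

\begin{definition}
A \emph{system} consists of Boolean variables, \emph{short clauses} (two literals on distinct variables), \emph{long clauses} (three literals, repetitions allowed), and a possibly empty graph $H$ whose vertices are some of the variables. An assignment \emph{satisfies} the system if it satisfies all clauses and the true vertices of $H$ induce a graph of maximum degree at most~$d$. The \emph{cost} of the system is the number of variables plus the number of long clauses.
\end{definition}

Short clauses and edges of $H$ are thus free. A Boolean circuit with $g$ gates of fan-in two can be added to a system at cost $O(g)$, using one variable and $O(1)$ long clauses per gate. We need two standard kinds of circuits.
\begin{itemize}[nosep]
\item A tree of adders counts the ones among $s$ bits with $O(s)$ gates.
\item Arrays with $s$ entries of $w$ bits in total can be merged and sorted by a key~\cite{Bat68}, and then scanned, with $s(w+\log s)^{O(1)}$ gates. Within this bound one can detect repeated keys, count the entries with each key, and attach to each entry the data stored under its key in another array. We call these \emph{table operations}.
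\end{itemize}

\section{A Re-Encoding Algorithm for Bounded-Degree Deletion}

This section proves Theorem~\ref{thm:main}. The algorithm builds a system $\Phi$ of small cost that meets two conditions.
\begin{enumerate}[nosep,label=\textbf{C\arabic*}]
\item From any satisfying assignment of $\Phi$ one can read off a \bdd{} of $G$ of size at most~$k$.
\item If $\opt(G)\le k$, then $\Phi$ is satisfiable with probability at least $1-1/\nu$.
\end{enumerate}
The next lemma turns these conditions into Properties~1 and~2.

\begin{lemma}\label{lem:graph}
A system of cost $c$ can be transformed in polynomial time into a graph $G'$ and an integer $0\le k'\le|V(G')|$ such that the system is satisfiable if and only if $\opt(G')\le k'$. A satisfying assignment can be computed from any \bdd{} of size at most $k'$. The graph $G'$ has $O((d+1)c)$ vertices, and only $O(c+d)$ vertices if $H$ is empty.
\end{lemma}

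To keep the cost low, we store small subsets of a large universe in \emph{lists}. Their essential feature is that membership is witnessed by a conjunction of variables.

\begin{lemma}\label{lem:list}
Let $\mathcal N$ be a set of $w$-bit strings, called \emph{names}, and let $s\ge1$ be an integer, the \emph{capacity}. In time polynomial in $|\mathcal N|,s,w,\lambda$ one can randomly construct a circuit of size $s(\lambda w)^{O(1)}$ with output $\ok(L)$. Its inputs are an array $L$ of $s\lambda$ entries, each blank or a $w$-bit string, and a set of \emph{code variables}. For every $b\in\mathcal N$ the construction also gives a nonempty conjunction $[b\in L]$ of code variables, such that the following hold.
\begin{enumerate}[nosep,label=(\arabic*)]
\item If $\ok(L)$ and $[b\in L]$ are true, then $b$ occurs in $L$.
\item Fix $T\subseteq\mathcal N$ with $|T|\le s$. With probability at least $1-s/\lambda!$, the list can be \emph{set to $T$}. This means that for some input the non-blank entries are the elements of $T$, once each, $\ok(L)$ is true, and $[b\in L]$ is true for all $b\in T$.
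\end{enumerate}
\end{lemma}

We write $|L|$ for the number of non-blank entries. Suppose that each of $\alpha$ and $\alpha'$ is a literal or a conjunction $[b\in L]$, and that they share no variable. By distributivity, $\alpha\vee\alpha'$ is a conjunction of short clauses. \emph{Constraints of this form are therefore free.} The proofs of both lemmas are in Section~\ref{sec:correct}.

\subsection{The Algorithm}

The main algorithm is shown in Figure~\ref{fig:main}. It first shrinks $G$ to at most $\nu^3$ vertices, so that vertices have names of $\lambda$ bits. It also computes a \bdd{} $X$ with $|X|\le k\cdot\min\{\lambda,d+2\}$. As in~\cite{FGMN09}, $X$ is the \emph{witness} and $Y=V\setminus X$ is the \emph{residual}. Since $G[Y]$ has maximum degree at most $d$, a solution has to be verified only at the kept vertices of $X$ and at their kept neighbors.

\begin{figure}[ht]
\hrule\smallskip
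\textbf{Algorithm:} \textbf{compute\_kernel}$(G,d,k)$\\
\textbf{Output:} A graph $G'$ and an integer $k'$ as in Theorem~\ref{thm:main}.
\begin{enumerate}[nosep,label=\arabic*]
\item Reduce $(G,k)$ and compute the witness $X$ by Lemma~\ref{lem:pre}.
\item If this solved the instance, return the empty graph (yes) or $K_{d+2}$ (no), with $k'=0$.
\item For the bound in Property~3: $\Phi\leftarrow\encgen(G,X,k)$.
\item For the bounds with fixed $d$: $P\leftarrow\findcore(G,X,q,r)$ and $\Phi\leftarrow\encfix(G,X,P,k)$, with $q$ and $r$ chosen as in Section~\ref{sec:finish}.
\item Return the instance that Lemma~\ref{lem:graph} makes from $\Phi$.
\end{enumerate}
\smallskip\hrule
\caption{The main algorithm. Only one of lines 3 and 4 is executed.}\label{fig:main}
\end{figure}

\paragraph{Procedure \encgen.}
Let $X_0=\expand(X,Y,2d+1)$ and $Y_0=N_Y(X_0)$. Then $|Y_0|\le(2d+1)|X|$. An \emph{arc} is an ordered pair $(y,y')$ of adjacent vertices of $Y$, with \emph{tail} $y$ and \emph{head} $y'$. It is \emph{inner} if $y\in Y_0$ and \emph{outer} otherwise.

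A solution may force us to verify about $dk$ vertices of $Y$, and listing all their arcs would cost $d^2k$. We avoid this in two ways. Outside $Y_0$ only $2k$ vertices need verification, so their arcs can be listed. Inside $Y_0$ we list arcs leading to deleted vertices, of which there are at most~$k$.

For the second purpose, group the inner arcs by head. Each group has at most $d$ arcs. Put the groups into \emph{blocks} one after another, and close a block once it has at least $d$ arcs. Every block has at most $2d$ arcs. There are at most $d|Y_0|$ inner arcs, hence at most $|Y_0|+1$ blocks.

The system has an empty graph $H$, a variable $c_B$ for every block $B$, and these lists:
\begin{itemize}[nosep]
\item a list $D$ of vertices with capacity $k$, meant to hold the solution;
\item for each $x\in X$ a list $E_x$ of vertices with capacity $d+1$, for the kept neighbors of $x$;
\item lists $I$ and $M$ of inner and outer arcs, respectively, each with capacity $2(d+1)k$.
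\end{itemize}
It has the following free constraints.
\begin{enumerate}[nosep,label=\textbf{A\arabic*}]
\item $\ok(E_x)\vee[x\in D]$ for all $x\in X$.
\item $[v\in D]\vee[v\in E_x]$ for all $x\in X$ and all neighbors $v$ of $x$.
\item $[x\in D]\vee[(y,y')\in M]$ for all outer arcs $(y,y')$ and all neighbors $x\in X$ of $y$.
\item $\neg c_B\vee[a\in I]$ for all blocks $B$ and all $a\in B$.
\end{enumerate}
Circuits enforce two more.
\begin{enumerate}[nosep,label=\textbf{A\arabic*},start=5]
\item $\ok(D)$, $\ok(I)$, and $\ok(M)$ are true. Moreover, $|D|\le k$, $|I|\le\sum_Bc_B|B|$, and $|E_x|\le d$ for all $x\in X$.
\item Let $y$ be a string that does not name a vertex of $X$ and that occurs $a(y)\ge1$ times in total in the lists $E_x$. If $y\in Y_0$, then
\[
a(y)+\deg_{G[Y]}(y)-\#\{\text{entries $(y,y')$ of $I$ such that $y'$ occurs in $D$}\}\le d .
\]
Otherwise,
\[
a(y)+\#\{\text{entries $(y,y')$ of $M$ such that $y'$ does not occur in $D$}\}\le d .
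\]
\end{enumerate}

\paragraph{Procedure \findcore.}
Lists carry a polylogarithmic overhead. For fixed $d$ we therefore want to use them only for sets much smaller than~$k$. The procedure in Figure~\ref{fig:core} computes a \emph{core} $P\subseteq Y$ for this purpose. We will show that every minimum solution deletes, or has to verify, at most
\[
\sigma=\left\lceil\frac{(d+1)|X|}{(q-d)^{r-1}}\right\rceil
\]
vertices of $Y\setminus P$.

\begin{figure}[ht]
\hrule\smallskip
\textbf{Procedure:} \findcore$(G,X,q,r)$\\
\textbf{Input:} A graph $G$, a witness $X$, and integers $q>d$ and $r\ge1$.\\
\textbf{Output:} A set $P\subseteq Y$.
\begin{enumerate}[nosep,label=\arabic*]
\item $X_0\leftarrow\emptyset$; $P_0\leftarrow\emptyset$
\item \textbf{for} $i=1,\dots,r$ \textbf{do}
\item \quad $X_i'\leftarrow\expand(X\setminus X_{i-1},\,Y\setminus N_Y[P_{i-1}],\,q)$
\item \quad $Q_i\leftarrow N_Y(X_i')\setminus N_Y[P_{i-1}]$
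\item \quad $X_i\leftarrow X_{i-1}\cup X'_i$; $P_i\leftarrow N_Y[P_{i-1}]\cup Q_i$
\item \textbf{return} $P_r$
\end{enumerate}
\smallskip\hrule
\caption{Computing the core.}\label{fig:core}
\end{figure}

\paragraph{Procedure \encfix.}
Here $d\ge2$ is a constant. Let $P'=N_Y[P]$, $P''=N_Y[P']$, and $W=Y\setminus P'$. The degrees of the vertices in $X\cup P'$ will be verified directly in $H$. The few relevant vertices of $W$ will be represented in $H$ by stand-ins.

Choose independent, uniformly random functions $h_1,\dots,h_\lambda\colon W\to\{1,\dots,2\sigma\}$. A \emph{slot} is a pair $t=(j,c)$ with $1\le j\le\lambda$ and $1\le c\le2\sigma$. It stands for the set $W_t=h_j^{-1}(c)$. The graph $H$ consists of
\begin{itemize}[nosep]
\item the vertices of $X\cup P''$, with all edges of $G[X\cup P']$ and all edges of $G$ between $P'$ and $P''\setminus P'$;
\item one vertex for each slot $t$, adjacent to those $x\in X$ that have a neighbor in $W_t$;
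\item $d$ pendant vertices at each slot, called its \emph{counters}.
\end{itemize}
We write $\keep(v)$ for the variable of $v\in V(H)$, and call $v$ \emph{active} if this variable is true.

The \emph{record} $\rec(y)$ of $y\in W$ consists of $y$, the values $h_1(y),\dots,h_\lambda(y)$, and the at most $d$ neighbors of $y$ in $Y$. Padded to a common length, records have $O(\lambda^2)$ bits. There are two lists of capacity $\sigma$: a list $D$ of vertices of $Y\setminus P$ and a list $R$ of records. Each entry of $R$ has extra variables that select an index $j$. The entry thereby \emph{selects} the slot $(j,c)$, where $c$ is the $j$th hash value written in the entry. The free constraints are as follows.
\begin{enumerate}[nosep,label=\textbf{B\arabic*}]
\item $\keep(y)\vee[y\in D]$ for all $y\in P''\setminus P$.
\item $\neg\keep(x)\vee[\rec(y)\in R]$ for all $x\in X$ and all neighbors $y\in W$ of $x$.
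\end{enumerate}
Circuits enforce two more.
\begin{enumerate}[nosep,label=\textbf{B\arabic*},start=3]
\item $\ok(D)$ and $\ok(R)$ are true, and $|D|$ plus the number of inactive vertices of $X\cup P$ is at most~$k$.
\item The non-blank entries of $R$ whose first field does not occur in $D$ select pairwise distinct active slots. For each such entry, the selected slot has at least as many active counters as the entry lists neighbors that do not occur in $D$.
\end{enumerate}

\subsection{Running Time and Correctness}\label{sec:correct}

\subsubsection{Preprocessing, Lists, and the Output Graph}

\begin{lemma}\label{lem:pre}
In polynomial time one can either solve the instance or reduce it to an equivalent one with the same $d$, a positive budget no larger than before, and at most $\nu^3$ vertices. Solutions of the reduced instance lift to the original one. In the second case one also obtains a nonempty \bdd{} $X$ with $|X|\le k\cdot\min\{\lambda,d+2\}$.
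\end{lemma}
\begin{proof}
The instance is trivial if $k\ge|V|$ or $d\ge|V|$. A vertex of degree more than $k+d$ belongs to every solution of size at most $k$. While there is such a vertex, delete it and decrease $k$, and answer no if $k$ becomes negative. Then delete all vertices whose closed neighborhood has no vertex of degree more than $d$. This is safe, since the vertices of degree more than $d$ retain all their neighbors. If the graph is now empty, answer yes.

If $S$ is a solution of size at most $k$, every vertex of degree more than $d$ lies in $N_V[S]$. Hence $|V|\le k(k+d+1)^2\le\nu^3$. Answer no if the first inequality fails.

We compute two candidates for $X$. The first is the vertex set of a maximal packing of $(d+1)$-stars. On a yes-instance it has at most $(d+2)k$ vertices. The second is built greedily. Starting from $X=\emptyset$, repeatedly add a vertex that most decreases
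\[
\varphi(X)=\sum_{v\notin X}\max\{0,\deg_{G-X}(v)-d\},
\]
until $\varphi(X)=0$. Call the term of $v$ its excess. Adding a vertex decreases $\varphi$ by its own excess plus the number of its neighbors with positive excess. A vertex with excess $e>0$ lies in $S$ or has at least $e$ neighbors in $S\setminus X$. So the decreases offered by the vertices of $S\setminus X$ sum to at least $\varphi(X)$, and each step multiplies $\varphi$ by at most $1-1/k$. As $\varphi(\emptyset)\le\nu^6$, at most $k\lambda$ steps are needed. Take the smaller candidate, and answer no if it exceeds the claimed bound.
\end{proof}

From now on $G$ and $k$ refer to the reduced instance, while $\nu$ and $\lambda$ keep their values.

\begin{proof}[Proof of Lemma~\ref{lem:list}]
Regard strings as integers below $2^w$. Split the array into $s$ buckets of $\lambda$ entries, and choose a uniformly random function $g\colon\mathcal N\to\{1,\dots,s\}$. Let $\Pi$ be the set of the first $\lambda w$ primes. There is a code variable $z(i,p,a)$ for every bucket $i$, prime $p\in\Pi$, and residue $a$ modulo $p$. Define
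\[
[b\in L]=\bigwedge_{p\in\Pi}z\big(g(b),\,p,\,b\bmod p\big).
\]
The output $\ok(L)$ says that for every true $z(i,p,a)$, some non-blank entry of bucket $i$ is congruent to $a$ modulo $p$. The primes are polynomially bounded in $\lambda w$, so this takes $(\lambda w)^{O(1)}$ gates per bucket.

For (1), suppose that $b$ does not occur in bucket $g(b)$. For each non-blank entry $e$ of this bucket we have $0<|b-e|<2^w$, so $b-e$ has fewer than $w$ prime divisors. Hence some $p\in\Pi$ divides none of these at most $\lambda$ differences. If $\ok(L)$ is true, then $z(g(b),p,b\bmod p)$ is false, and so is $[b\in L]$.

For (2), the probability that $g$ sends more than $\lambda$ elements of $T$ to some bucket is at most $s\binom{s}{\lambda}s^{-\lambda}\le s/\lambda!$. If this does not happen, write each $b\in T$ into bucket $g(b)$. Make true exactly the code variables that appear in $[b\in L]$ for some $b\in T$.
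\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:graph}]
We start with the textbook reduction to \textsc{Independent Set}. The graph $\Gamma$ is partitioned into $c$ cliques, called \emph{classes}. Each variable gives a class consisting of its two literals. Each long clause gives a triangle with one vertex per occurrence of a literal, and this vertex is joined to the negation of that literal. A short clause $\ell\vee\ell'$ gives an edge between $\neg\ell$ and $\neg\ell'$. An assignment satisfies all clauses exactly if its true literals extend to an independent set meeting every class.

\emph{General case.} For each $v\in V(H)$ add a class of two adjacent vertices $v^\circ$ and $v^\bullet$. Join $v^\bullet$ to the literal $v$, and place a copy of $H$ on the vertices $v^\circ$. Attach $d$ pendant leaves to every vertex other than the vertices $v^\circ$. Let $k'$ be the sum of $|K|-1$ over all classes $K$. There are $O((d+1)c)$ vertices.

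Given a satisfying assignment, keep a corresponding independent set of $\Gamma$ and all leaves. Keep $v^\circ$ if $v$ is true and $v^\bullet$ otherwise. This deletes $k'$ vertices and leaves maximum degree at most~$d$.

Conversely, take a solution of size at most $k'$. Replacing deleted leaves by their neighbors, we may assume that all leaves are kept. Then a kept class vertex other than some $v^\circ$ has no kept neighbor in any class. So each class has at most one kept vertex, and by the budget exactly one. The kept literals therefore satisfy all clauses. If $v\in V(H)$ is true, then $v^\bullet$ is deleted and $v^\circ$ is kept. Hence the true vertices of $H$ induce maximum degree at most~$d$.

\emph{Empty $H$.} For $d\le6$ the construction above suffices. For $d\ge7$ let $g$ be the largest odd integer below $d/2$, so that $3\le g<d/2$ and $d\le4g$. Add fewer than $g$ unused variables so that the classes of $\Gamma$ can be divided into groups of $g$ classes.

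Let $\Lambda$ be the vertex set of a group, so $|\Lambda|\le3g$. Add $d$ \emph{guards}, indexed by $\mathbb Z_d$, and join each of them to all of $\Lambda$. Join two guards if their cyclic distance exceeds $(g-1)/2$. Each guard is then adjacent to $d-g$ guards, and consecutive guards are non-adjacent. Let $k'$ be the sum of $|\Lambda|-g$ over all groups. There are at most $7g$ vertices per group, hence $O(c+d)$ in total. Keeping all guards and an independent set that meets every class gives a solution of size $k'$.

Conversely, suppose that a solution deletes $j$ guards of a group and keeps $a$ vertices of $\Lambda$.
\begin{itemize}[nosep]
\item If $j=0$, the degree of any guard shows that $a\le g$.
\item If $0<j<d$, some kept guard is consecutive to a deleted one. It has at least $d-g-(j-1)$ kept guards as neighbors, so $a\le g+j-1$.
\item If $j=d$, then $a\le3g<g+j$.
\end{itemize}
So the solution deletes $j+|\Lambda|-a\ge|\Lambda|-g$ vertices of the group and its guards, with equality only if $j=0$ and $a=g$. If its size is at most $k'$, equality holds for every group. Each kept vertex of $\Gamma$ then has $d$ kept guards as neighbors, and so no kept neighbor in $\Gamma$. The kept vertices of $\Gamma$ thus form an independent set that meets every class.
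\end{proof}

\subsubsection{Correctness of \encgen}

\begin{lemma}\label{lem:gen}
The system built by \encgen{} meets C1 and C2 and has cost $(d+1)k\lambda^{O(1)}$.
\end{lemma}
\begin{proof}
\emph{Cost.} Names have $O(\lambda)$ bits. The capacities sum to $O((d+1)k\lambda)$, and the same bound holds for the number of blocks. Condition A5 needs only counting and addition. Condition A6 needs a constant number of table operations on the lists and on a hard-wired array. This array holds the vertices of $X$, and the vertices of $Y_0$ with their degrees in $G[Y]$. It has $O((d+1)k\lambda)$ entries.

\emph{Condition C1.} Take a satisfying assignment, and let $S$ be the set of vertices occurring in $D$. Then $|S|\le k$. By Lemma~\ref{lem:list}(1), $[v\in D]$ is false for every vertex $v\notin S$.

Let $x\in X\setminus S$. By A1, $\ok(E_x)$ is true. By A2, every neighbor of $x$ outside $S$ occurs in $E_x$. So $x$ has degree at most $d$ in $G-S$, by A5.

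Let $y\in Y\setminus S$. If $y$ has no neighbor in $X\setminus S$, its degree in $G-S$ is at most $d$. Otherwise A6 applies to $y$, and $a(y)$ is at least the number of its neighbors in $X\setminus S$. It remains to see that the rest of the left-hand side in A6 is at least the number of its neighbors in $Y\setminus S$.

If $y\notin Y_0$, then A3 puts every arc with tail $y$ into $M$, which gives the claim. Now let $y\in Y_0$. By A4, the list $I$ contains all arcs of the blocks with $c_B$ true. These blocks are disjoint, so by A5 the list contains nothing else and has no repetitions. The subtracted term in A6 thus counts distinct neighbors of $y$ in $S\cap Y$, which again gives the claim.

\emph{Condition C2.} Fix a \bdd{} $S$ with $|S|\le k$, and let $U=X\setminus(X_0\cup S)$. Every vertex of $U$ has at most $d$ kept neighbors. With Lemma~\ref{lem:expand} we get
\[
(2d+1)|U|\le|N_Y(U)|\le k+d|U| .
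\]
Hence $(d+1)|U|\le k$ and $|N_Y(U)|\le2k$. Assign the variables as follows.
\begin{itemize}[nosep]
\item Set $D$ to $S$.
\item For $x\in X\setminus S$, set $E_x$ to the set of kept neighbors of $x$. For $x\in X\cap S$, leave $E_x$ blank and make all its code variables true.
\item Set $M$ to the set of outer arcs whose tail has a neighbor in $X\setminus S$. These tails lie in $N_Y(U)$, so there are at most $2dk$ such arcs.
\item Make $c_B$ true exactly if $B$ has an arc with head in $S$, and set $I$ to the union of these blocks. Each head appears in only one block, so this union has at most $2dk$ arcs.
\end{itemize}
All these sets are independent of the random choices and respect the capacities. The capacities sum to at most $\nu+\nu^4+4\nu^2\le2\nu^4$. By Lemma~\ref{lem:list}(2), the assignment exists except with probability at most $2\nu^4/\lambda!\le1/\nu$. It satisfies A1--A5 by construction. Every $y$ considered in A6 is a kept vertex of $Y$, and the left-hand side equals its degree in $G-S$.
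\end{proof}

\subsubsection{Correctness of \findcore}

\begin{lemma}\label{lem:core}
Let $P$ be the output of \findcore$(G,X,q,r)$.
\begin{enumerate}[nosep,label=(\arabic*)]
\item There is a set $Q\subseteq Y$ with $|Q|\le q|X|$ such that every vertex of $P$ is within distance $r-1$ of $Q$ in $G[Y]$.
\item Every minimum \bdd{} $S$ satisfies $\big|\big((S\cap Y)\cup N_Y(X\setminus S)\big)\setminus P\big|\le\sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
The sets $X_i'$ are disjoint and $|Q_i|\le q|X_i'|$. So $Q=Q_1\cup\dots\cup Q_r$ proves (1).

For (2), note that $N_Y(X_i)\subseteq P_i$ for all $i$, by induction. Let $U_i=X\setminus(X_i\cup S)$ and $u_i=|U_i|$. We first show that
\begin{equation}\label{eq:exchange}
|(S\cap Y)\setminus N_Y[P_i]|\le u_i\qquad(0\le i\le r).
\end{equation}
Obtain $S'$ from $S$ by adding $U_i$ and removing all vertices of $Y\setminus N_Y[P_i]$. Let $v\notin S'$.
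\begin{itemize}[nosep]
\item Suppose that $v\in X\cup P_i$. If $v\in X$, then $v\in X_i$. In either case $v$ and all its neighbors lie in $X\cup N_Y[P_i]$. On this set $S'$ contains $S$, so $v$ has degree at most $d$ in $G-S'$.
\item Suppose that $v\in Y\setminus P_i$. Then $v$ has no neighbor in $X_i$. As $X\setminus X_i\subseteq S'$, all its neighbors outside $S'$ are in $Y$. Again its degree is at most~$d$.
\end{itemize}
So $S'$ is a \bdd, and $|S|\le|S'|$ gives~\eqref{eq:exchange}.

Now let $i\ge1$ and $Z_i=\big((S\cap Y)\cup N_Y(X\setminus S)\big)\setminus P_i$. Since $P_i\supseteq N_Y[P_{i-1}]$, inequality~\eqref{eq:exchange} shows that $Z_i$ has at most $u_{i-1}$ vertices in $S$. Its other vertices are kept neighbors of $U_i$, and there are at most $du_i$ of those. On the other hand, $Z_i$ contains $N_Y(U_i)\setminus P_i$, which has at least $qu_i$ vertices by Lemma~\ref{lem:expand}. Therefore
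\[
qu_i\le|Z_i|\le u_{i-1}+du_i .
\]
It follows that $u_i\le u_{i-1}/(q-d)$, and $u_0\le|X|$. Hence $|Z_r|\le(d+1)u_{r-1}\le\sigma$.
\end{proof}

\subsubsection{Correctness of \encfix}

\begin{lemma}\label{lem:fix}
Let $d\ge2$ be fixed. The system built by \encfix{} meets C1 and C2. Its cost is $O(|X|+|P''|+\sigma\lambda^C)$, where the integer $C$ does not depend on $q$ or $r$.
\end{lemma}
\begin{proof}
\emph{Cost.} We have $\sigma\le(d+1)|X|\le\nu^4$, so a hash value has at most $\lambda$ bits. The graph $H$ has $|X|+|P''|+2\sigma\lambda(d+1)$ vertices. The counting in B3 takes $O(|X|+|P|+\sigma\lambda)$ gates. The two lists have cost $\sigma\lambda^{O(1)}$. So does B4, which needs a constant number of table operations on $D$, on $R$, and on the array of slots with their counters.

\emph{Condition C1.} Take a satisfying assignment. Let $S$ consist of the inactive vertices of $X\cup P$ and the vertices of $Y\setminus P$ that occur in $D$. By B3, $|S|\le k$. Every vertex of $(X\cup P'')\setminus S$ is active; for $P''\setminus P$ this follows from B1.

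Let $y\in W\setminus S$ have a neighbor in $X\setminus S$. By B2, $\rec(y)$ occurs in $R$. Since $y$ does not occur in $D$, an entry holding $\rec(y)$ selects an active slot $t_y$ with $y\in W_{t_y}$. By B4, different vertices $y$ get different slots. We now bound the degree in $G-S$ of each $v\notin S$.
\begin{itemize}[nosep]
\item If $v\in P'$, all edges of $G$ at $v$ belong to $H$, and their kept endpoints are active. So the degree is at most~$d$.
\item If $v\in X$, its kept neighbors in $X\cup P'$ are active neighbors in $H$. Its kept neighbors $y\in W$ give distinct active neighbors $t_y$ in $H$. So the degree is at most~$d$.
\item Let $v\in W$. We may assume that $v$ has a neighbor in $X\setminus S$. Every such neighbor is an active neighbor of $t_v$. The neighbors of $v$ in $Y$ lie outside $P$, so the kept ones do not occur in $D$. By B4, $t_v$ has at least as many active counters as $v$ has kept neighbors in $Y$. So the degree of $v$ is at most the number of active neighbors of $t_v$, which is at most~$d$.
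\end{itemize}

\emph{Condition C2.} Fix a minimum \bdd{} $S$, with $|S|\le k$. Let $T=N_W(X\setminus S)$. By Lemma~\ref{lem:core}, both $T$ and $(S\cap Y)\setminus P$ have at most $\sigma$ vertices.

For given $y\in T$ and $j$, the probability that another vertex of $T$ has the same value under $h_j$ is below $1/2$. So, except with probability at most $\sigma2^{-\lambda}$, every $y\in T$ has a slot $t_y$ with $W_{t_y}\cap T=\{y\}$. The random choices of the lists are made after those of the $h_j$. Except with probability at most $2\sigma/\lambda!$, we can therefore set $D$ to $(S\cap Y)\setminus P$ and $R$ to the set of records of $T$. The total failure probability is at most $5\nu^{-4}\le1/\nu$.

Make the vertices of $(X\cup P'')\setminus S$ active. For each $y\in T\setminus S$, let its entry select $t_y$. Make $t_y$ active, together with one counter for each neighbor of $y$ in $Y\setminus S$. All other vertices of $H$ are inactive. Then B1--B4 hold.

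It remains to check the degrees in $H$. All neighbors in $W$ of a vertex $x\in X\setminus S$ belong to $T$. So $x$ is adjacent to $t_y$ in $H$ exactly if it is adjacent to $y$ in $G$. Consequently, each active vertex of $X\cup P'$ has as many active neighbors as its degree in $G-S$. Likewise, each active slot $t_y$ has as many active neighbors as the degree of $y$ in $G-S$. The vertices of $P''\setminus P'$ and the counters have degree at most $d$ in $H$ in any case.
\end{proof}

\subsubsection{Running Time and Size of the Output}\label{sec:finish}

Unless the instance is trivial, $\nu\le2|V|+2$ for the input graph. Every step then takes polynomial time, with an exponent independent of~$d$. Properties~1 and~2 follow from C1 and C2 by Lemmas~\ref{lem:graph} and~\ref{lem:pre}.

The system of \encgen{} has an empty graph $H$. By Lemmas~\ref{lem:graph} and~\ref{lem:gen}, the output has $(d+1)k\lambda^{O(1)}$ vertices. This is Property~3.

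Now let $d\ge2$ be fixed, and let $k$ again denote the input budget. Then $|X|=O(k)$ and $\lambda=O(\log(k+2))$. We choose $q$ and $r$ such that $(q-d)^{r-1}\ge\lambda^C$. This gives
\[
\sigma\lambda^C\le(d+1)|X|+\lambda^C=O(k).
\]
By Lemmas~\ref{lem:graph} and~\ref{lem:fix}, the output has $O(k+|P''|)$ vertices. By Lemma~\ref{lem:core}(1), $P''$ is covered by at most $q|X|$ balls of radius $r+1$ in $G[Y]$.
\begin{itemize}[nosep]
\item For $d=2$, take $q=4$ and $r=\lceil C\log\lambda\rceil+1$. A ball has at most $2r+3$ vertices, so $|P''|=O(k\log\log k)$.
\item For $d\ge3$, let $\tau=\lceil\sqrt{\log\lambda}\,\rceil$, and take $q=d+2^\tau$ and $r=C\tau+1$. A ball has at most $(d+1)^{r+1}$ vertices, so $|P''|\le k\cdot2^{O(\tau)}=k\cdot2^{O(\sqrt{\log\log k})}$.
\end{itemize}
This proves Theorem~\ref{thm:main}.\qed

\section{Limits of Data Reduction}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
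(a) For a large enough constant $k_0$, the algorithm turns every budget $k\ge k_0$ into a budget $k'\le k/2$. Apply it repeatedly until the budget is below $k_0$, and finish by brute force. A no-instance is never accepted. The failure probabilities on a yes-instance sum to at most $2/k_0$. The problem is NP-hard for every fixed $d$~\cite{LY80}, so $\mathrm{NP}=\mathrm{RP}$.

(b) Suppose that $f(k)\le(d+1)^\varepsilon$. Then any output graph has at most $d+1$ vertices, so the empty set is a \bdd{} of it. By Property~1, the input is then a yes-instance. Hence a run with arbitrary fixed random bits decides the instance. Otherwise $d$ is bounded in terms of $k$, and branching on the $d+2$ vertices of a $(d+1)$-star is a fixed-parameter algorithm. With $d$ in the input, the problem is W[2]-hard for the parameter $k$~\cite{FGMN09,FGMN11}.
\end{proof}

We finally explain why we do not regard the linear bound of~\cite{Xiao17} as established; we refer to the arXiv version. There, a \emph{$d$-bounded decomposition} is a partition $(I,C,T,J)$ of $V$ with three properties:
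\begin{itemize}[nosep]
\item all vertices of $I\cup T$ have degree at most $d$ in $G-C$;
\item no edge joins $I$ to $J$;
\item there are $|C|$ vertex-disjoint $(d+1)$-stars with centers in $C$ and leaves in $I$.
\end{itemize}
The size lemma of that paper asserts that its algorithm finds such a partition with $|V\setminus(C\cup I)|\le(d^3+4d^2+5d+3)\opt(G)$. The proof overlooks that a vertex discarded from $I$ can acquire a large degree in a later round, when one of its neighbors leaves~$C$. No constant factor can make the assertion true.

\begin{proposition}\label{prop:gap}
For all $d\ge2$ and $m\ge2d+3$ there is a graph $G$ with at least $m^2$ vertices and $\opt(G)\le2m$ in which every $d$-bounded decomposition has $C=I=\emptyset$.
\end{proposition}
\begin{proof}
Take $m$ disjoint paths $y_{i,0}y_{i,1}\cdots y_{i,m}$, for $1\le i\le m$, and make the vertices $y_{i,0}$ a clique. For $1\le j\le m$, add a vertex $x_j$ adjacent to all $y_{i,j}$. Attach pendant vertices to each $y_{i,j}$ with $j\ge1$ until its degree is exactly $d+1$. The clique and the vertices $x_j$ form a \bdd{} of size $2m$.

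Consider a $d$-bounded decomposition. No pendant vertex is in $C$. A clique vertex in $C$ has a leaf of its star in the clique. This leaf is in $I$, which forces at least $m-d-1$ clique vertices into $C$. Their disjoint stars would need at least $2(m-d-1)>m$ clique vertices. So $C$ avoids the clique.

If $y_{i,j}\in C$ with $j\ge1$, then all its neighbors are leaves of its star, and so $x_j\in I$. At least $m-d\ge2$ neighbors of $x_j$ are then in $C$, and all their stars contain $x_j$. This is impossible, so $C\subseteq\{x_1,\dots,x_m\}$.

Suppose that $j$ is the least index with $x_j\in C$. Every $y_{i,j-1}$ has degree more than $d$ in $G-C$ and hence lies in $J$. Then no $y_{i,j}$ lies in $I$, and $x_j$ has no star. Thus $C=\emptyset$. All non-pendant vertices now lie in $J$, and therefore $I=\emptyset$.
\end{proof}

\section{Conclusion}

We have shown that \BDD{} has a randomized kernel whose number of vertices is linear in each of $d$ and $k$ up to a polylogarithmic factor. For fixed $d$, the factor is only $2^{O(\sqrt{\log\log k})}$.

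The main question left open is whether $O((d+1)k)$ vertices suffice, or at least $O(k)$ for each fixed $d\ge3$. Our method meets a definite obstacle here. A list is a non-adaptive group test. Recovering $s$ items out of $N$ by such tests takes on the order of $\min\{s\log N,N\}$ tests, even with randomization~\cite{BPS20}. Lists of this kind therefore save nothing on sets of constant density, and this is why the core must grow slightly faster than $k$. This observation concerns the method and is not a lower bound for kernels. It is also open whether our bounds can be reached deterministically, or with $k'\le k$.

\begin{thebibliography}{99}

\bibitem{Bat68}
K.~E. Batcher.
Sorting networks and their applications.
In \emph{Proc.\ AFIPS Spring Joint Computer Conference}, pages 307--314, 1968.

\bibitem{BPS20}
W.~H. Bay, E.~Price, and J.~Scarlett.
Optimal non-adaptive probabilistic group testing in general sparsity regimes.
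arXiv:2006.01325, 2020.

\bibitem{CFF10}
Z.-Z. Chen, M.~Fellows, B.~Fu, H.~Jiang, Y.~Liu, L.~Wang, and B.~Zhu.
A linear kernel for co-path/cycle packing.
In \emph{Proc.\ AAIM}, Springer, 2010.

\bibitem{EGH07}
D.~Eppstein, M.~T. Goodrich, and D.~S. Hirschberg.
Improved combinatorial group testing algorithms for real-world problem sizes.
\emph{SIAM J.\ Comput.}, 36(5):1360--1375, 2007.

\bibitem{FGMN09}
M.~R. Fellows, J.~Guo, H.~Moser, and R.~Niedermeier.
A generalization of Nemhauser and Trotter's local optimization theorem.
In \emph{Proc.\ STACS}, pages 409--420, 2009. arXiv:0902.2149.

\bibitem{FGMN11}
M.~R. Fellows, J.~Guo, H.~Moser, and R.~Niedermeier.
A generalization of Nemhauser and Trotter's local optimization theorem.
\emph{J.\ Comput.\ System Sci.}, 77(6):1141--1158, 2011.

\bibitem{KS64}
W.~H. Kautz and R.~C. Singleton.
Nonrandom binary superimposed codes.
\emph{IEEE Trans.\ Inform.\ Theory}, 10(4):363--377, 1964.

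\bibitem{Meta26}
\emph{A kernelization meta-theorem for $H$-free edge modification}.
Preprint, arXiv:2612.50795.

\bibitem{KL16}
M.~Kumar and D.~Lokshtanov.
A $2\ell k$ kernel for $\ell$-component order connectivity.
In \emph{Proc.\ IPEC}, 2016. arXiv:1610.04711.

\bibitem{LY80}
J.~M. Lewis and M.~Yannakakis.
The node-deletion problem for hereditary properties is NP-complete.
\emph{J.\ Comput.\ System Sci.}, 20(2):219--230, 1980.

\bibitem{NT75}
G.~L. Nemhauser and L.~E. Trotter.
Vertex packings: Structural properties and algorithms.
\emph{Math.\ Program.}, 8:232--248, 1975.

\bibitem{SX26}
Z.~Sheng and M.~Xiao.
A near-linear element-kernel for $d$-Hitting Set.
arXiv:2609.06512, 2026.

\bibitem{Tho10}
S.~Thomass\'e.
A $4k^2$ kernel for feedback vertex set.
\emph{ACM Trans.\ Algorithms}, 6(2), 2010.

\bibitem{Xiao17}
M.~Xiao.
On a generalization of Nemhauser and Trotter's local optimization theorem.
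\emph{J.\ Comput.\ System Sci.}, 84:97--106, 2017. arXiv:1601.00164.

\end{thebibliography}

\end{document}
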